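\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{All loop relations and finite coupling reciprocity\\ for twist two operators in $\mathcal N=4$ SYM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asymptotic Bethe Ansatz part of the twist-2 anomalous dimension in planar $\mathcal N=4$ SYM. We prove that, at every loop order, its coefficients in the basis of reciprocity respecting harmonic sums obey an infinite family of further linear relations. The first is a symmetry observed by Marboe and Velizhanin at six and seven loops. The full set of relations reduces the $2^{w-1}$ sums of weight $w$ to a subexponential number. We also prove that the loop expansion converges in a disc independent of the spin, and that inside this disc reciprocity holds at fixed coupling to all orders in the inverse spin.
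\end{abstract}

\section{Introduction}

In planar $\mathcal N=4$ SYM, the anomalous dimension of the twist-2 operator of even spin $N$ has an asymptotic part, fixed by the Bethe equations of \cite{BS,BES}, and a wrapping part which starts at four loops \cite{KLRSV,BJL}. In this paper $\gamma(N)$ denotes the asymptotic part, dressing phase included, and $g^2=\lambda/16\pi^2$. The kernel $P$ is defined by
\be\label{defP}
\gamma(N)=P\big(N+\hf\gamma(N)\big),\qquad P=\sum_{\ell\ge1}g^{2\ell}P_\ell .
\ee
Generalized Gribov--Lipatov reciprocity \cite{DMS,BK,DM} is the statement that
\be\label{RR}
P(j)\sim\sum_{k\ge0}\frac{a_k(L)}{J^{2k}},\qquad J^2=j(j+1),\quad L=\log J^2 .
\ee

Beccaria and Forini \cite{BF} proved (\ref{RR}) at four loops, separately for the two parts. They expanded the kernel in combinations $\Omega_{\bf a}$ of harmonic sums whose indices are odd and positive or even and negative. There are $2^{w-1}$ such sums of weight $w$. Together with maximal transcendentality \cite{KLOV}, this form was then used as an Ansatz at five, six and seven loops \cite{LRV,MVV,MV}. Marboe and Velizhanin \cite{MV} noticed that the Ansatz is redundant. In the rational asymptotic part at six and seven loops, exchanging neighbouring indices $1$ and $3$ does not change a coefficient. We know of no earlier explanation of this.

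For the complete anomalous dimension, (\ref{RR}) has been derived from crossing symmetry \cite{ABL,CH}. That argument does not separate the two parts, and does not give relations among the coefficients of the $\Omega_{\bf a}$. At fixed coupling, the Bethe equations have been solved through order $1/N^2$ in \cite{BB}. In \cite{FIR} their reciprocity was established through order $1/N$ for any twist, and it was suggested that wrapping is needed to restore it at order $\log^2N/N^2$.

Here we show that reciprocity is the first of infinitely many constraints on $P$. We prove an explicit family of relations, valid at every loop order, whose simplest member is the symmetry of \cite{MV} (Theorem 1). We show that all the relations together leave only $e^{O(w/\log w)}$ structures of weight $w$ (Theorem 2). Finally, we prove (\ref{RR}) to all orders in $1/J$ at fixed coupling, in a disc of convergence common to all spins (Theorem 3). For twist two, wrapping is therefore not needed for reciprocity in that disc.

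The three results follow from an exact recursion in the spin for the long range Baxter equation of \cite{Bel,BBKZ}. The recursion is modelled on the ladder operators of orthogonal polynomials and on Schlesinger transformations of difference equations \cite{Bor}.

\section{Relations beyond reciprocity}

\subsection{Admissible sums and their coefficients}

Put $\langle m\rangle=(-1)^{m-1}m$. A multi-index ${\bf a}=(a_1,\dots,a_d)$ is \emph{admissible} if its entries belong to $\{\langle m\rangle\}_{m\geq 1}=\{1,-2,3,-4,\dots\}$. Its weight is $\sum|a_i|$. We define $\Omega_\emptyset=1$ and
\be\label{Omega}
\Omega_{\bf a}(N;\delta)=\sum_{N\ge n_1\ge\dots\ge n_d\ge1}2^{-\#\{i\,:\,n_i=n_{i+1}\}}\prod_{i=1}^d\frac{({\rm sign}\,a_i)^{n_i}}{(n_i+\delta)^{|a_i|}} .
\ee
The sums $\Omega_{\bf a}(N)=\Omega_{\bf a}(N;0)$ are those of \cite{BF}, which go back to \cite{DM,BDM}. We write $\Omega_{\bf a}(j)$ for their usual continuation from even integers.

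The only algebraic relations among harmonic sums, over rational functions of $N$ and $(-1)^N$, are the quasi-shuffle relations \cite{AS}. The $\Omega_{\bf a}$ are thus linearly independent on even $N$, and the coefficients below are unambiguous. The following two theorems are proved in Appendix \ref{app:B}.

\begin{theorem}
For every $\ell$ one has $P_\ell=\sum_{\bf a}c^{(\ell)}_{\bf a}\,\Omega_{\bf a}$, with $\bf a$ admissible of weight at most $2\ell-1$. For all $m\ge2$ and all admissible, possibly empty, ${\bf u}$ and ${\bf v}$,
\be\label{rel}
c^{(\ell)}_{{\bf u},1,\langle m+1\rangle,{\bf v}}-c^{(\ell)}_{{\bf u},\langle m+1\rangle,1,{\bf v}}
=c^{(\ell)}_{{\bf u},\langle m\rangle,-2,{\bf v}}-c^{(\ell)}_{{\bf u},-2,\langle m\rangle,{\bf v}} .
\ee
\end{theorem}

For $m=2$ the right hand side vanishes, and (\ref{rel}) is the symmetry $1\leftrightarrow3$ of \cite{MV}. The relations with $m\ge3$ appear to be new.

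Order multi-indices lexicographically by the moduli of their entries. Then (\ref{rel}) expresses its first term through later ones. All coefficients are therefore fixed by those in which an index $1$ is never immediately followed by an index of modulus $\ge3$. Such a multi-index is a string of blocks $(1,\dots,1,-2)$ and $\langle m\rangle$, $m\ge3$, followed by a string of $1$'s. The generating function of their number is
\be
\frac1{1-t}\Big(1-\frac{t^2+t^3}{1-t}\Big)^{-1}=\frac1{1-t-t^2-t^3}.
\ee
At seven loops this leaves $1705$ coefficients of top weight. Reciprocity alone leaves $4096$, and about $2700$ were used in \cite{MV}. At eight loops it leaves $5768$ out of $16384$.

There are many more relations. Call a combination $\sum r_{\bf b}\,{\bf b}$ of admissible multi-indices a \emph{universal relation} if $\sum_{\bf b}r_{\bf b}\,c^{(\ell)}_{{\bf u},{\bf b},{\bf v}}=0$ for all $\ell$, $\bf u$ and $\bf v$.

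\begin{theorem}
In the $2^{w-1}$-dimensional space spanned by the admissible multi-indices of weight $w$, the universal relations have codimension at most $\exp\big((2\pi^2+o(1))\,w/\log w\big)$.
\end{theorem}

\subsection{The four loop kernel}

Theorem 1 can be tested on the expression for $P_4^{ABA}$ in \cite{BF}. The table lists every instance of (\ref{rel}) in which a nonzero coefficient occurs, the right side being identically zero for $m=2$. All of them hold.
\[
\begin{array}{c|c|c|c|c}
m&{\bf u}&{\bf v}&\text{left side}&\text{right side}\\\hline
5&&&-1408+768&-256-384\\
4&1&&-2048+1536&-2304+1792\\
4&&1&-1536+1536&-2048+2048\\
3&1,1&&2048-3072&0-1024\\
3&1&1&3072-1024&2048-0\\
3&&1,1&1024-0&1024-0\\
3&-2&&-1536+2048&-256+768\\
3&&-2&-2304+1280&-1280+256\\
3&&&-256\pi^2+\frac{256}3\pi^2&-\frac{512}3\pi^2-0\\
2&&-2,1&2048-2048&0\\
2&&&640\zeta_3-640\zeta_3&0
\end{array}
\]

The restriction to the asymptotic part is necessary. The four loop wrapping term is \cite{BF}
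\be\label{wrap}
-128\,\Omega_1^2\,(5\zeta_5+4\zeta_3\Omega_{-2}+8\Omega_{-2,-2,1}+4\Omega_{3,-2}).
\ee
For $m=3$ and ${\bf u}=(1,1)$ it gives $0$ on the left of (\ref{rel}) and $-1024$ on the right. Unlike reciprocity, the new relations distinguish the two parts.

\subsection{An exact recursion in the spin}

For a Laurent series $F(z)$, let $F_+$, $F_{>0}$ and $F_-$ be its parts with nonnegative, positive and negative powers, and let $\bar F(z)=F(-z)$. A \emph{state} is a series
\be
\phi=f+h,\qquad f=\sum_{k\ge1}f_kz^k,\qquad h=\sum_{k\ge1}h_kz^{-k}.
\ee
Given a number $\kappa$ and a sign $\eps$, we set
\be\label{UMW}
\begin{aligned}
Y&=z^2e^{\bar h+\bar f-f},& R&=2\eps\kappa^2Y,&\Lambda&=1+2\kappa^2(z^2+h_2),\\
U&=\Lambda+2\kappa z+R_+,& M&=U-R,& W&=M\bar M-R\bar R .
\end{aligned}
\ee
The series $W$ is even. Its positive powers cancel, because $M=\Lambda+2\kappa z-R_-$ and $R\bar R=4\kappa^4(z^4+2h_2z^2+\cdots)$. Let $\omega$ be its constant term, and define
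\be\label{T}
T(\kappa,\eps)\,\phi=\phi+\log\frac{U}{U(0)}-\log\frac W\omega .
\ee
This map does not change $h_1$. Its expansion begins with $\phi+\kappa V_1\phi+\eps\kappa^2V_2\phi$, where the vector fields $V_1$ and $V_2$ are
\be\label{V12}
V_1\phi=2z,\qquad V_2\phi=2Y_{>0}+2(Y+\bar Y)_- .
\ee

Let $Q(s)$ be the Baxter polynomial in the variable $s=-iu$. The \emph{Bethe state} of spin $N$ is
\be\label{state}
f=\log\frac{Q(z+\hf)}{Q(\hf)},\qquad h=h_*+Kf .
\ee
The series $h_*$ and the linear operator $K$ are given in (\ref{K}). They are $O(g^2)$ and independent of $N$, and $h_1=\gamma/2$. Appendix \ref{app:A} proves three facts.

\begin{lemma}
The inverse of $T(\kappa,\eps)$ is $T(-\kappa,-\eps)$.
\end{lemma}
\begin{lemma}
The map $T(\kappa,\eps)$ preserves the vector field $V_1+\eps\kappa V_2$.
\end{lemma}
\begin{lemma}
Let $T_n=T\big(1/(n+\hf\gamma),(-1)^n\big)$. For even $N$ and small $g$, the Bethe state is the image under $T_N\circ\dots\circ T_1$ of a state with $f=0$.
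\end{lemma}

Lemma 3 produces the nested sums, Lemma 1 makes their indices admissible, and Lemma 2 gives the relations (\ref{rel}).

\section{Expansion at large $N$ and finite coupling}

Higher loops bring higher powers of $\log N$, so results valid at each loop order do not by themselves control large $N$ at fixed $g$. This is done by the next theorem, proved in Appendix \ref{app:C}.

\begin{theorem}
For each $0<\eta<\hf$ there are $g_0,j_0>0$ with the following properties.

{\rm (i)} For every even $N$, the loop expansion of $\gamma(N)$ converges for $|g|<g_0$.

{\rm (ii)} The series $P(j,g)$ converges for $|g|<g_0$ and ${\rm Re}\,j>j_0$, and (\ref{defP}) holds in the whole disc for all large even $N$.

{\rm (iii)} In the same domain, for every $n\ge1$,
\be\label{finite}
\Big|P(j,g)-\sum_{k=0}^{n-1}\frac{a_k(L,g)}{J^{2k}}\Big|\le\frac{C_n}{|J|^{2n(1-\eta)}} .
\ee
The $a_k$ are entire in $L$ and holomorphic in $g$, and their Taylor coefficients in $g$ are polynomials in $L$. The function $a_0$ is affine in $L$, and $|a_k|\le C_ke^{\eta k|L|}$ for $k\ge1$. The constants do not depend on $g$.
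\end{theorem}

The proof also determines the $a_k$. Define
\be\label{S}
\begin{gathered}
f_*=-2\log\Gamma(1+z),\qquad (\mathcal Sh)(z)=\sum_{m\ge1}\big[h(z+m)-h(m)\big],\qquad \mathcal B\phi=f-\mathcal Sh,\\
\mathcal R=(1+K)(1-\mathcal SK)^{-1},\qquad \phi_L=h_*+\mathcal R\,(zL+f_*+\mathcal Sh_*).
\end{gathered}
\ee
With $[z^{-1}]$ denoting a Laurent coefficient, and with $h_2$ and $Y$ evaluated on $\phi_L$,
\be\label{a01}
a_0=2[z^{-1}]\,\phi_L,\qquad
a_1=2[z^{-1}]\,\mathcal R\mathcal B\Big(\frac z3+\frac{2z^3}3+2h_2z+Y_{>0}+(Y+\bar Y)_-\Big).
\ee
These two orders were obtained in another form in \cite{BB}. As a check, the coefficient of $\log N$ in $a_0$ is $8g^2-16\zeta_2g^4+\cdots$, the known scaling function.

A second check is the violation of ``simplicity'' found in \cite{BF}. In the notation of Appendix \ref{app:A1},
\[
Y=y^2\exp\big(-2p_1y-\cdots+b/y^2+\cdots\big),\qquad b=g^4p_2+8\zeta_3g^6p_1+O(g^8).
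\]
On $\phi_L$ one has $p_1=L+2\gamma_E+O(g^2)$, and the $L$-dependent part of $p_2$ is $-4\zeta_3g^2L+O(g^4)$. Through four loops, the only term of $a_1$ quadratic in $L$ comes from $4g^2[y^1]Y=-8g^2p_1b+O(g^{10})$. It equals $-32\zeta_3g^8L^2$, which reproduces the term $-128\zeta_3\log^2N/N^2$ of the asymptotic part in \cite{BF}.

\section{Conclusions}

The spin dependence of the asymptotic twist-2 anomalous dimension is generated by one explicit map. Its reversibility gives reciprocity, also at fixed coupling. Its other properties give the relations of Theorems 1 and 2, which hold whatever values are assigned to the zeta constants in the dressing phase.

We have not treated wrapping beyond four loops. The term (\ref{wrap}) obeys the relation with $m=2$, since each factor does and this relation is preserved by products (Appendix \ref{app:B2}). We do not know whether the symmetry $1\leftrightarrow3$ survives wrapping at all orders. We have also not estimated $g_0$, so Theorem 3 makes no claim about strong coupling.

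\appendix

\section{The Baxter equation and the recursion}\label{app:A}

Fix $0<r<\frac14$. We work in the Banach algebra of Laurent series with norm $\|\sum c_kz^k\|=\sum|c_k|r^k$. The map (\ref{T}) is defined whenever $U$ has no zeros in $|z|\le r$ and $W$ has none in $r\le|z|\le\infty$.

\subsection{The Bethe state}\label{app:A1}

Let $y(z)=\frac z2\big(1+\sqrt{1+4g^2/z^2}\big)$, so that $z=y-g^2/y$. Put $y^\pm_k=y(s_k\pm\hf)$ and $d_m(s_k)=(y_k^+)^{-m}-(y_k^-)^{-m}$. With $u=is$ and $x=iy$, the equations of \cite{BS,BES} read
\be\label{ABA}
\Big(\frac{y_k^+}{y_k^-}\Big)^2=\prod_{l\ne k}\frac{s_k-s_l-1}{s_k-s_l+1}
\left(\frac{1+g^2/(y_k^+y_l^-)}{1+g^2/(y_k^-y_l^+)}\right)^2e^{2i\theta_{kl}},
\qquad\gamma=2g^2\sum_{k=1}^Nd_1(s_k),
\ee
where, with $m,n\ge1$,
\[
2i\theta_{kl}=4\sum_{m+n\ {\rm odd}}(-1)^{m-1}b_{mn}\,d_m(s_k)\,d_n(s_l),
\]
\[
b_{mn}=\sum_{q\ {\rm odd},\ q\ge m+n}(-1)^{\frac{q-m-n}2}\,\frac{\zeta_q}{q}\binom q{\frac{q-m-n}2}\binom q{\frac{q+m-n}2}g^{q+m+n}.
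\]
For $|g|\le\frac18$ one has $|b_{mn}|\le C(4|g|^2)^{m+n}$.

At $g=0$, $Q(s)=\prod(s-s_k)$ is a continuous Hahn polynomial, with simple imaginary zeros. The logarithm of (\ref{ABA}) is then $2\arctan2u_k+\sum_l\arctan(u_k-u_l)={\rm const}$, whose Jacobian is strictly diagonally dominant. The solution therefore extends uniquely and analytically to small $g$. By uniqueness, $Q$ is even, and it is real for real $g$.

Set $p_m=\sum_l(y^+_l)^{-m}$. By parity $\sum_l(y_l^-)^{-m}=(-1)^mp_m$. Hence $\gamma=4g^2p_1$, and (\ref{ABA}) becomes
\be\label{Bax}
A(s_k+\hf)\,Q(s_k+1)+\bar A(s_k-\hf)\,Q(s_k-1)=0,\qquad A(z)=z^2e^{h(z)},
\ee
with $h=h_*+Kf$ and
\be\label{K}
h_*=2\log\frac yz,\qquad
Kf=2\sum_{m\ge1}\frac{g^{2m}p_m}{m\,y^m}+8\sum_{m\ {\rm even},\ n\ {\rm odd}}\frac{b_{mn}\,p_n}{y^m}.
\ee
In particular $h_1=\gamma/2$. The identity $z+s_l+\hf=(y+y_l^+)\big(1-g^2/(yy_l^+)\big)$ shows that $p_m$ is linear in $f$:
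\be\label{pm}
p_m=(-1)^{m-1}m\oint_{|y|=r/2}\frac{dy}{2\pi i}\,\frac{f(y-g^2/y)}{y^{m+1}} .
\ee
This defines $K$ on every $f$. For $|g|\le r/2$ we have $|p_m|\le m(2/r)^m\|f\|$ and $\|1/y\|\le2/r$. Thus $h_*$ and $K$ are holomorphic in $g$, with norm $O(g^2)$, in a disc that depends only on $r$.

\subsection{Proof of Lemma 1}

Let $\phi'=T(\kappa,\eps)\phi$. Primes on the quantities (\ref{UMW}) mean that they are built from $\phi'$, $-\kappa$ and $-\eps$. Put $\rho=\omega/W=1+\rho_2z^{-2}+\cdots$. Then $h_2'=h_2+\rho_2$ and $R'=-\rho R\bar U/U$. From $W=U\bar M-R\bar U$ we get
\[
\omega/U=\rho\bar M+R' .
\]
The left side has no negative powers, and $(\rho\bar M)_+=\Lambda'-2\kappa z$. Projecting on nonnegative powers gives the first of the identities
\be\label{prime}
U'=\omega/U,\qquad M'=\rho\bar M,\qquad W'=\rho^2W=\omega^2/W,
\ee
and the other two follow from it. Inserting them in (\ref{T}) gives $T(-\kappa,-\eps)\phi'=\phi$.

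\subsection{Proof of Lemma 2}

Let $Z=\kappa V_1+\eps\kappa^2V_2$ act as a derivation on functions of $\phi$, and let $\equiv$ denote equality up to terms independent of $z$. By (\ref{V12}),
\[
Zf\equiv2\kappa z+R_+=U-\Lambda,\qquad Zh=(R+\bar R)_-=2\Lambda-M-\bar M .
\]
Using $R=U-M$ and $R\bar R=M\bar M-W$, we find
\[
ZR=R\,(Zh+\bar U-U)=U(2\Lambda-U)-M\,Zh-W .
\]
Since $Zh=O(z^{-2})$, we have $(M\,Zh)_+=2\kappa^2Zh_2=Z\Lambda$. Therefore
\[
ZU=U(2\Lambda-U)-\omega,\qquad ZM=M\,Zh+W-\omega .
\]
Together with $Z(R\bar R)=2R\bar R\,Zh$, this gives $ZW=2W\,Zh+(W-\omega)(M+\bar M)$. By (\ref{T}) and (\ref{prime}),
\begin{align*}
Zf'&\equiv Zf+ZU/U\equiv\Lambda'-U'=2\kappa z-R'_+,\\
Zh'&\equiv Zh-ZW/W=\rho(M+\bar M)-2\Lambda\equiv-(R'+\bar R')_- .
\end{align*}
Now $-R'=2\eps\kappa^2Y'$, and states have no constant term. So $Z\phi'$ is the value of the vector field $Z$ at $\phi'$, as claimed.

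\subsection{Proof of Lemma 3}\label{app:A4}

Let $Q$ be a polynomial of degree $n$ and parity $(-1)^n$, without zeros in the discs $|s\pm\hf|\le r$. Let $h$ be arbitrary and $A=z^2e^h$. We call $(Q,h)$ a \emph{Baxter pair} if
\[
t(s)=\frac{A(s+\hf)Q(s+1)+\bar A(s-\hf)Q(s-1)}{Q(s)}
\]
has no poles outside the two discs. Its state is $f+h$, with $f$ as in (\ref{state}). By (\ref{Bax}), the Bethe state comes from a Baxter pair.

Put $j=n+h_1$ and $\eps=(-1)^{n+1}$. We show that $T(\kappa,\eps)$, when defined, gives a Baxter pair of degree $n+1$ for $\kappa=1/(j+1)$, and of degree $n-1$ for $\kappa=-1/j$. We assume $n\geq1$ in the second case and $2j+1\ne0$ in the first. Both values of $\kappa$ satisfy $\kappa^{-2}-\kappa^{-1}=j(j+1)$.

At $s=z+\hf$ the second term of $2\kappa^2t$ equals $-R(z)$. At $s=z-\hf$ the first term equals $-\bar R(z)$. The two sides of
\be\label{t}
2\kappa^2t(s)=M(s-\hf)+\bar M(s+\hf)
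\ee
thus have the same singular parts, and differ by an entire function. At infinity $t=2s^2+\hf+2h_2+j(j+1)+o(1)$, so the difference tends to zero. This proves (\ref{t}). We may therefore define
\be\label{Qp}
\begin{aligned}
Q'(s)&=M(s-\hf)Q(s)-2\kappa^2\bar A(s-\hf)Q(s-1)\\
&=2\kappa^2A(s+\hf)Q(s+1)-\bar M(s+\hf)Q(s).
\end{aligned}
\ee
Each line is singular only in one disc, and the discs are different. So $Q'$ is a polynomial. Comparing the lines under $s\to-s$ shows that its parity is $\eps$. The first line gives $Q'(z+\hf)=U(z)Q(z+\hf)$, in agreement with (\ref{T}).

By the second line, the coefficient of $s^{n+1}$ in $Q'$ is $2\kappa(1+\kappa j)$ times the leading coefficient of $Q$. Hence $\deg Q'=n+1$ in the first case. In the second case parity gives $\deg Q'\le n-1$.

Next, $UU'=\omega$ means that
\[
\omega Q(s)=M'(s-\hf)Q'(s)-2\kappa^2\bar A'(s-\hf)Q'(s-1).
\]
Reflecting $s\to-s$ gives the analogue of the second line of (\ref{Qp}). Equating the two expressions gives (\ref{t}) for $(Q',h')$, which is thus a Baxter pair. They also imply $\deg Q\le\deg Q'+1$, so $\deg Q'=n-1$ in the second case.

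Now lower the degree $N$ times, starting from the Bethe state. At $g=0$ we have $h=0$ and $W=1$. The argument above, applied with a small enough radius, shows that each $U$ is a ratio of consecutive one-loop polynomials. Their zeros lie on ${\rm Re}\,z=-\hf$. All the steps are therefore defined at radius $r$, for $g=0$ and by continuity for small $g$. We arrive at a constant polynomial, that is at $f=0$. By Lemma 1 the lowering steps are the maps $T_n^{-1}$.

\section{Proofs of Theorems 1 and 2}\label{app:B}

\subsection{Solution of the recursion}

Assign dimension $1$ to $z$ and $g$, dimension $k$ to $h_k$, dimension $-k$ to $f_k$ and $\zeta_k$, and dimension $-1$ to $\kappa$. Then (\ref{T}) and (\ref{K}) are homogeneous.

Let $\tau(\kappa,\eps)F=F\circ T(\kappa,\eps)$ act on homogeneous formal series in the $f_k$ and $h_k$. It is a ring automorphism, equal to the identity at $\kappa=0$. Its logarithm is therefore a derivation. By Lemma 1 the logarithm is odd under $(\kappa,\eps)\to(-\kappa,-\eps)$, so
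\be
\log\tau(\kappa,\eps)=\sum_{m\ge1}\eps^{m-1}\kappa^mV_m .
\ee
The derivation $V_m$ raises the dimension by $m$. Since $V_1^2\phi=0$, the first two are those of (\ref{V12}). After the substitution $h=h_*+Kf$, a series of dimension $d$ is $O(g^d)$, and each of its orders in $g$ is a polynomial in the $f_k$. All expansions in $\kappa$ below thus terminate at each loop order.

Let $\mathfrak g$ be the graded Lie algebra generated by the $V_m$. Let $\mathcal A$ be the free associative algebra on letters $v_m$ of weight $m$. The rule $v_m\mapsto-V_m$ defines a surjection from $\mathcal A$ onto the enveloping algebra $\mathcal U(\mathfrak g)$. Call its kernel $I$. The same rule defines an action $\pi$ of $\mathcal A$ on formal series, and $\pi(I)=0$.

Let $\mathcal H_w$ be the space of linear forms on $\mathcal A_w$ which vanish on $I$. Declare the $v_m$ primitive. Then $\mathcal H=\bigoplus\mathcal H_w$ is the graded dual of the Hopf algebra $\mathcal U(\mathfrak g)$, so it is a commutative algebra. For a group-like series $G$, the evaluation $c\mapsto c(G)$ is multiplicative on $\mathcal H$.

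Introduce new free generators $x_m=v_m+\cdots$ by
\be\label{x}
v(\kappa,\eps)=\sum_m\eps^{m-1}\kappa^mv_m,\qquad
x(\kappa,\eps)=2\tanh\frac{v(\kappa,\eps)}2=\sum_m\eps^{m-1}\kappa^mx_m .
\ee
Note that $x_1=v_1$ and $x_2=v_2$. Write $x_{\bf a}=x_{|a_1|}\cdots x_{|a_d|}$ for admissible $\bf a$. Since $e^v=1+\sum_{k\ge1}2^{1-k}x^k$, the definition (\ref{Omega}) gives
\be
G(N;\delta):=e^{v(\frac1{N+\delta},(-1)^N)}\cdots e^{v(\frac1{1+\delta},-1)}=\sum_{\bf a}\Omega_{\bf a}(N;\delta)\,x_{\bf a}.
\ee
This series is group-like. Lemma 3 says that $\pi\big(G(N;\hf\gamma)\big)f_k$ vanishes on the Bethe state, that is
\be\label{master}
f_k=-\sum_{{\bf a}\ne\emptyset}\Omega_{\bf a}(N;\hf\gamma)\ \pi(x_{\bf a})f_k\Big|_{h=h_*+Kf}.
\ee

On the right, the coefficient of any monomial in $g$, the $\zeta$'s and the $f$'s is an element of $\mathcal H$ evaluated on $G$, because $\pi(I)=0$. Treat these elements as parameters. By homogeneity, (\ref{master}) expresses the coefficient of $g^n$ in $f_k$ as a polynomial in coefficients with smaller $n+k$. The solution is therefore unique. By induction, that coefficient lies in $\mathcal H[\zeta_3,\zeta_5,\dots]$ and has total weight $n+k$. From $\gamma=4g^2p_1$ and (\ref{pm}) we obtain
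\be\label{gammaG}
\gamma=\sum_{\ell\ge1}g^{2\ell}\,\hat c_\ell\big(G(N;\hf\gamma)\big),\qquad
\hat c_\ell\in\mathcal H[\zeta_3,\zeta_5,\dots]\ \text{ of weight }2\ell-1 .
\ee

For example, with all sums taken at $(N;\hf\gamma)$,
\[
f_1=2\Omega_1-8g^2(\Omega_3+\Omega_1\Omega_{-2}+2\Omega_{-2,1})+\cdots,\qquad f_3=-\tfrac43\Omega_3-8\Omega_{-2,1}+\cdots .
\]
Then $p_1=f_1-3g^2f_3+\cdots$ gives the known result $\gamma=8g^2\Omega_1-16g^4(\Omega_3+2\Omega_{1,-2})+\cdots$.

\subsection{Proof of Theorem 1}\label{app:B2}

Let $G(j)=\sum\Omega_{\bf a}(j)x_{\bf a}$. The continued sums are holomorphic for ${\rm Re}\,j>-1$ and grow at most like powers of $\log |j|$ in the right half plane. By Carlson's theorem, identities valid at even $j$ extend to all $j$. Thus $G(j)$ is group-like, and
\[
G(j+2)=e^{v(\frac1{j+2},1)}\,e^{v(\frac1{j+1},-1)}\,G(j).
\]
It follows that $G(N;\delta)=G(N+\delta)\,G(\delta)^{-1}$ for even $N$. By (\ref{gammaG}), the kernel is the solution of
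\[
P(j)=\sum_\ell g^{2\ell}\,\hat c_\ell\Big(G(j)\,G\big(\hf P(j)\big)^{-1}\Big).
\]
Since $I$ is an ideal, every Taylor coefficient in $\delta$ of the form $X\mapsto\hat c_\ell(XG(\delta)^{-1})$ vanishes on $I$. Solving by iteration in $g^2$, we get
\be\label{PG}
P_\ell(j)=c_\ell\big(G(j)\big),\qquad c_\ell\in\bigoplus_{w\le2\ell-1}\mathcal H_w\otimes\mathbb R .
\ee
This is the expansion in Theorem 1, with $c^{(\ell)}_{\bf a}=c_\ell(x_{\bf a})$. Since $I$ is two-sided, each of its elements is a universal relation.

By Lemma 2, $V_1+\kappa V_2$ commutes with $\tau(\kappa,1)$, and hence with its logarithm. This is a relation in $\mathfrak g$. So, modulo $I$, the element $x_1+\kappa x_2$ commutes with $v(\kappa,1)$, and by (\ref{x}) with $x(\kappa,1)$. The coefficient of $\kappa^{m+1}$ gives
\be
[x_1,x_{m+1}]+[x_2,x_m]\in I .
\ee
Multiplying by $x_{\bf u}$ on the left and $x_{\bf v}$ on the right and applying $c_\ell$ proves (\ref{rel}).

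For $m=2$ the relation is $[x_1,x_3]=[v_1,v_3]$, which is primitive. The forms obeying this relation alone are therefore also closed under products.

\subsection{Proof of Theorem 2}

By (\ref{PG}) it is enough to bound $\dim\mathcal U(\mathfrak g)_w$. Let $\mathcal P_0$ be the algebra generated by the $h_k$, $k\ge1$, and the coefficients $[z^{-k}]Y$, $k\ge0$. Let
\[
\mathcal P=\mathcal P_0[z,Y,\bar Y,Y_-,\bar Y_-].
\]
All the generators have positive dimension, and at most six have any given dimension.

We claim that $\tau\mathcal P\subset\mathcal P[[\kappa]]$. By (\ref{UMW}), the series $U,M,W$ lie in $\mathcal P[\kappa]$. The number $U(0)$ and the Laurent coefficients of $M$ and of $R\bar R=4\kappa^4z^4e^{h+\bar h}$ lie in $\mathcal P_0[\kappa]$. These two series have finitely many positive powers, so the Laurent coefficients of $W$, $\rho$ and $\rho\bar M$ lie in $\mathcal P_0[[\kappa]]$. The claim now follows from (\ref{T}) and (\ref{prime}), which give the images of all the generators:
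\[
Y'=\rho Y\bar U/U,\qquad h'=h+\log\rho,\qquad 2\eps\kappa^2Y'_-=\rho\bar M-\Lambda'+2\kappa z,
\]
\[
2\eps\kappa^2[z^0]Y'=\Lambda'(0)-\omega/U(0).
\]
Also $\tau\phi-\phi\in\mathcal P[[\kappa]]$. Taking the logarithm, each $V_m$ preserves $\mathcal P$ and maps $\phi$ into $\mathcal P$. The same is then true of commutators. An element of $\mathfrak g$ is determined by its action on $\phi$, so $\dim\mathfrak g_w\le\dim\mathcal P_w$. For $\xi>0$,
\[
\sum_k\dim\mathfrak g_k\,e^{-\xi k}\le\prod_{k\ge1}(1-e^{-\xi k})^{-6}\le e^{\pi^2/\xi}.
\]
As in \cite{Smith}, the Poincar\'e--Birkhoff--Witt theorem turns this into a bound on the enveloping algebra:
\[
\log\dim\mathcal U(\mathfrak g)_w\le\xi w-\sum_k\dim\mathfrak g_k\,\log(1-e^{-\xi k})\le\xi w+\frac{e^{\pi^2/\xi}}{1-e^{-\xi}} .
\]
Take $\xi=2\pi^2/\log w$. The last term is then $O(\sqrt w\log w)$, and the theorem follows.

\section{Proof of Theorem 3}\label{app:C}

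We run the recursion from $N$ up to infinite spin, where it obeys a linear boundary condition.

Take $r=\eta/16$. The operator $\mathcal S$ is bounded, so we can choose $g_0$ such that $\|\mathcal R\|\le2$ for $|g|<g_0$. Then $\|\phi_L\|\le2r|L|+C$ for all complex $L$. Let
\[
\mathcal D_j=\{\phi:\ \|\phi\|<2r|L|+C_0\},
\]
with $C_0$ so large that $\mathcal D_j$ contains the ball of radius $2$ around $\phi_L$.

We may also assume that $\mathcal D_N$ contains the one-loop Bethe state. Indeed, at $g=0$ one has $f=\sum\log(1+z\lambda_k)$ with $\lambda_k=1/(s_k+\hf)$. Here $|\lambda_k|\le2$, $|\lambda_k|^2=2\,{\rm Re}\,\lambda_k$ and $\sum\lambda_k=2\Omega_1(N)$. Hence $\|f\|\le2(r+2r^2)\Omega_1(N)\le2rL+C$.

\subsection{The limit of infinite spin}

Put $\sigma(\phi)=e^{2\|\phi\|}$, so that $\|Y\|\le\sigma$ and $|h_2|\le\sigma$. By (\ref{UMW}), there is $c>0$ such that for $|\kappa|\sigma\le c$ the map $T$ is holomorphic in $(\kappa,\phi)$ and
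\be\label{step}
\|T(\kappa,\eps)\phi-\phi-2\kappa z\|+|\omega-1|\le C|\kappa|^2\sigma .
\ee
Let ${\rm Re}\,j$ be large and $\phi^{(0)}=\phi\in\mathcal D_j$. Define
\[
\phi^{(k)}=T\big(\tfrac1{j+k},(-1)^k\big)\phi^{(k-1)},\qquad J_k^2=(j+k)(j+k+1),\qquad L_k=\log J_k^2,
\]
and write $\phi^{(k)}=\phi+z(L_k-L)+e_k$. As long as $\|e_k\|\le1$,
\be\label{sigma}
\sigma(\phi^{(k)})\le C|j|^{8r}\,|1+k/j|^{4r}\le C|j+k|^{8r}.
\ee
Then (\ref{step}) gives $\|e_{k+1}-e_k\|\le C|j+k|^{8r-2}$. These increments add up to $O(|j|^{8r-1})$, so the bound $\|e_k\|\le1$ persists. The limit
\be\label{E}
\phi^\infty=\lim_{k\to\infty}\big(\phi^{(k)}-zL_k\big)=\phi-zL+E_j(\phi),\qquad\|E_j(\phi)\|\le C|j|^{8r-1},
\ee
exists and is holomorphic in $j$ and $\phi$.

\subsection{The boundary condition}

Fix a large even $N$ and then a sufficiently small real $g$. Put $\delta=\gamma/2$ and $j=N+\delta$. The Bethe state lies in $\mathcal D_j$. We claim that its limit obeys
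\be\label{bc}
f^\infty=f_*+\mathcal Sh^\infty .
\ee
Appendix \ref{app:A4} provides Baxter pairs $(Q_n,h^{(n)})$ of every degree $n\ge0$. We normalize them so that $Q_{n+1}$ is obtained from $Q_n$ by (\ref{Qp}).

We first prove (\ref{bc}) up to a periodic function. For $|z|\le r$ and fixed $m\ge1$,
\be\label{ratio}
A_n(z+m)\,\frac{Q_n(z+m+\hf)}{Q_n(z+m-\hf)}=n^2\,(1+o(1)),\qquad n\to\infty .
\ee
For $m=1$, (\ref{t}) shows that the left side is $[U(z)+\bar M(z+1)]/2\kappa^2$, and $U,M\to1$. For $m>1$ it differs from $t(z+m-\hf)=n^2(1+o(1))$ by a term which is $O(n^{-2})$, by induction on $m$.

Consequently $\mathcal Q(z)=\lim n^{-2z}Q_n(z+\hf)/Q_n(\hf)$ exists on all the discs $|z-m|\le r$, $m\ge0$. It equals $e^{f^\infty}$ on the first disc and obeys $\mathcal Q(z+1)=\mathcal Q(z)/A^\infty(z+1)$. The function $\mathcal G=\exp(f_*+\mathcal Sh^\infty)$ obeys the same equation. So $\mathcal Q/\mathcal G$ has period $1$, and it equals $1$ at $z=0$.

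To fix this periodic function we use a recurrence in $n$. Subtracting the second lines of (\ref{Qp}) for the two values of $\kappa$, each divided by $\kappa^2$, gives
\[
(j_n+1)^2Q_{n+1}-j_n^2\,\omega_nQ_{n-1}=2(2j_n+1)\,s\,Q_n,\qquad j_n=n+\delta,
\]
where $\omega_n$ belongs to the step $n-1\to n$. The monic polynomials $q_n\propto Q_n$ thus satisfy
\be\label{3term}
q_{n+1}=s\,q_n+\beta_nq_{n-1},\qquad\beta_n=\frac{j_n^4\,\omega_n}{4(4j_n^2-1)},\qquad q_0=1,\quad q_1=s .
\ee
The $\omega_n$ are real. They are $1+O(g^2)$ for $n\le N$ and $1+O(n^{8r-2})$ for $n>N$. Hence they are positive and $\sum|\log\omega_n|<\infty$.

If $\omega_n$ is replaced by $\omega_n^0=1-\delta^2/j_n^2$, then (\ref{3term}) is the recurrence of the continuous Hahn polynomials with all four parameters equal to $\alpha=(1+\delta)/2$ \cite[Sec.~9.4]{KLS}. These are $q_n^0\propto H_n={}_3F_2(-n,n+4\alpha-1,\alpha-s;2\alpha,2\alpha;1)$, with generating function
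\[
\sum_n\frac{(4\alpha-1)_n}{n!}\,H_n(s)\,\xi^n=(1-\xi)^{1-4\alpha}\,{}_2F_1\Big(2\alpha-\hf,\alpha-s;2\alpha;\frac{-4\xi}{(1-\xi)^2}\Big).
\]
For real $s$ near a positive half-odd integer, its singularities on the unit circle are $(1-\xi)^{1-2\alpha-2s}$ and the weaker $(1+\xi)^{1-2\alpha+2s}$. The coefficient of the first is proportional to $4^s\Gamma(\alpha+s-\hf)/\Gamma(\alpha+s)$. Darboux's method and the duplication formula give the known asymptotics \cite{Wil}
\be\label{Hahn}
q_n^0(s)\sim C_n\,\frac{n^{2s}}{\Gamma(\alpha+s)^2},
\ee
with $C_n$ independent of $s$.

By (\ref{3term}), $s^{-n}q_n$ is the sum of $\prod_{k\in X}(\beta_k/s^2)$ over the subsets $X\subset\{1,\dots,n-1\}$ without consecutive elements. For $s>0$ this implies $0\le\partial\log q_n/\partial\log\beta_k\le\min(1,\beta_k/s^2)$. Interpolating between the two sets of coefficients, we get
\[
\Big|\log\frac{q_n(s)}{q_n^0(s)}\Big|\le\sum_{k\ge1}\Big|\log\frac{\omega_k}{\omega_k^0}\Big|\,\min\Big(1,\frac{Ck^2}{s^2}\Big).
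\]
The bound is independent of $n$ and tends to zero as $s\to\infty$. By (\ref{Hahn}), for real $|z|\le r$ the ratio of the values of $\mathcal Q(z)\Gamma(1+z+\frac\delta2)^2$ at $z+m$ and at $m$ tends to $1$ as $m\to\infty$.

The same holds for $\mathcal G$. Indeed $\mathcal G(z)\Gamma(1+z+\frac\delta2)^2$ is proportional to $e^{\mathcal S\tilde h}$, where $\tilde h=h^\infty-2\log(1+\frac\delta{2z})=O(z^{-2})$. The periodic function $\mathcal Q/\mathcal G$ is therefore constant, which proves (\ref{bc}).

\subsection{Proof of (i) and (ii)}

Equations (\ref{E}) and (\ref{bc}), together with $h=h_*+Kf$, give
\be\label{fix}
\phi=\phi_L-\mathcal R\mathcal B\,E_j(\phi).
\ee
We now regard $j$ and $g$ as independent complex variables. By (\ref{E}) and Cauchy's estimate, for ${\rm Re}\,j>j_0$ and $|g|<g_0$ the right side is a contraction of the unit ball around $\phi_L$. Its fixed point $\phi(j,g)$ is holomorphic. Every solution in $\mathcal D_j$ lies in that ball, so it coincides with $\phi(j,g)$. Define
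\[
P(j,g)=2[z^{-1}]\phi(j,g)=O(|L|).
\]

For large even $N$, Rouch\'e's theorem shows that $\gamma=P(N+\hf\gamma,g)$ has exactly one solution in $|\gamma|<N$. This solution is holomorphic in $|g|<g_0$. For small real $g$ the Bethe state solves (\ref{fix}), so the solution is the Bethe value there. The loop expansion thus converges in the whole disc. The remaining values of $N$ are finite in number, and each has a positive radius of convergence by Appendix \ref{app:A1}. Decreasing $g_0$ proves (i).

By induction on $\ell$, (\ref{defP}) shows that the Taylor coefficients of $P(j,g)$ agree with the $P_\ell$ at large even integers, and hence for all $j$ by Carlson's theorem. This proves (ii).

\subsection{Proof of (iii)}

Let $\mathcal C_d$ be the space of holomorphic maps $F$ from states to states with $\|F\|\le C\sigma^d$. By (\ref{step}) and Cauchy's estimate, the coefficient of $\kappa^m$ in $T\phi-\phi$ lies in $\mathcal C_m$. For $F\in\mathcal C_d$, the coefficient of $\kappa^m$ in $F\circ T$ lies in $\mathcal C_{d+m}$.

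We look for a formal series
\[
F(\phi;\mu,\eps)=\phi+\sum_{k\ge1}\mu^k\big(F_k^+(\phi)+\eps F_k^-(\phi)\big),\qquad F_k^\pm\in\mathcal C_{2k},
\]
such that, with $\mu_\pm=\kappa(1\pm\kappa)^{-1/2}$,
\be\label{normal}
F\big(T(\kappa,\eps)\phi;\mu_+,\eps\big)-F(\phi;\mu_-,-\eps)=2z\log\frac{\mu_-}{\mu_+} .
\ee
The part of order $\kappa$ which is even in $\eps$ holds identically. The odd part of order $\kappa^k$ fixes $2F_k^-$. The even part of order $\kappa^{k+1}$ fixes $(k-V_1)F_k^+$. In both cases the result is an element $X\in\mathcal C_{2k}$ built from the terms of index less than $k$. Since $\sigma(\phi+2tz)^{2k}\le e^{8rkt}\sigma(\phi)^{2k}$ and $8r<1$, the equation $(k-V_1)F_k^+=X$ has the unique solution in $\mathcal C_{2k}$
\be\label{int}
F_k^+(\phi)=\int_0^\infty dt\,e^{-kt}\,X(\phi+2tz).
\ee
So $F$ exists and is unique.

Now write (\ref{normal}) for $(-\kappa,-\eps)$ at the point $T(\kappa,\eps)\phi$. Under $\kappa\to-\kappa$ one has $\mu_\pm\to-\mu_\mp$. By Lemma 1, the result says that $F(\phi;-\mu,\eps)$ also solves (\ref{normal}). By uniqueness, \emph{$F$ is even in $\mu$}. Put $F_k=F_k^++F_k^-$. The orders $\kappa^2$ and $\kappa^3$ give
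\be\label{F2}
F_2=-\frac z3-\frac{2z^3}3-2h_2z-Y_{>0}-(Y+\bar Y)_- .
\ee

Truncate $F$ after the term $\mu^{2p}$. The difference of the two sides of (\ref{normal}) is then holomorphic and bounded for $|\kappa|\sigma^2\le c$, and it is $O(\kappa^{2p+1})$. Its norm is thus at most $C(|\kappa|\sigma^2)^{2p+1}$. At $\kappa=1/(j+k)$ we have $\mu_+=1/J_k$ and $\mu_-=1/J_{k-1}$, so the sum over $k$ along the orbit telescopes. Using (\ref{sigma}) and $16r=\eta$, we obtain on $\mathcal D_j$
\be\label{Eexp}
E_j(\phi)=\sum_{k=1}^p\frac{F_{2k}(\phi)}{J^{2k}}+O\big(|j|^{1-(2p+1)(1-\eta)}\big).
\ee

Compare (\ref{fix}) with the equation
\[
\phi=\phi_L-\mathcal R\mathcal B\sum_{k=1}^p\nu^kF_{2k}(\phi),
\]
in which $L$ and $\nu$ are independent complex variables. Near $\phi_L$ we have $\|F_{2k}\|\le C_ke^{\eta k|L|}$. For $|\nu|\le c_pe^{-\eta|L|}$ the right side is therefore a contraction of the unit ball around $\phi_L$, and its fixed point is holomorphic in $(\nu,L,g)$.

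Define $a_k$ as the coefficient of $\nu^k$ in $2[z^{-1}]\phi$. It is independent of $p\ge k$, and $a_0$ is affine in $L$. Cauchy's estimate gives $|a_k|\le C_ke^{\eta k|L|}$ for $k\ge1$. It also bounds the Taylor remainder of order $n$ by $C(|\nu|e^{\eta|L|})^n$, which is $O(|J|^{-2n(1-\eta)})$ at $\nu=J^{-2}$. At that value of $\nu$, the fixed point differs from $\phi(j,g)$ by at most a constant times the error in (\ref{Eexp}). Taking $p$ large proves (\ref{finite}) for large $|j|$, and enlarging $C_n$ covers the rest of the half plane. Formula (\ref{a01}) follows from (\ref{F2}).

Finally, at each order in $g$ the state $\phi_L$ has a pole of finite order at $z=0$, and its Laurent coefficients are polynomials in $L$. This property is preserved by the operations in (\ref{UMW}) and (\ref{T}), expanded in $\kappa$, and by $K$ and $\mathcal S$. It is also preserved by (\ref{int}), which only shifts $f_1$ and integrates a polynomial in $t$. Hence each order in $g$ of each $a_k$ is a polynomial in $L$.

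\end{document}
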